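\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\wt}{\operatorname{wt}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Threefold minimal log discrepancies via Riemann--Roch]{A Riemann--Roch proof of the ACC for minimal log discrepancies of terminal threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

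\begin{abstract}
Han, Liu and Luo proved that minimal log discrepancies of threefold pairs with coefficients in a DCC set satisfy the ACC in an interval $[1-\delta,+\infty)$. We give a short proof based on the singular Riemann--Roch formula. It uses neither the classification of divisorial contractions nor the theory of complements. The ACC for canonical thresholds on terminal threefolds and Jiang's gap theorem are reproved along the way.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are normal, quasi-projective and defined over $\Cc$. We abbreviate the ascending and descending chain conditions to ACC and DCC. The notation $B\in\Gamma$ says that every non-zero coefficient of the divisor $B$ lies in $\Gamma$.

For a pair $(X,B)$, let $\mld(X,B)$ be the infimum of the log discrepancies of the exceptional divisors over $X$. Shokurov conjectured that these numbers satisfy the ACC when the dimension is fixed and the coefficients lie in a DCC set \cite{Sho88}. This is one of the two conjectures to which he reduced the termination of flips \cite{Sho04}. Our purpose is to give a simpler proof of the following result of Han, Liu and Luo.

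\begin{thm}[{\cite[Theorem 1.1]{HLL22}}]\label{thm: main}
For every DCC set $\Gamma\subset[0,1]$ there is a real number $\delta>0$, depending only on $\Gamma$, for which the set
$$\{\mld(X,B)\mid \dim X=3,\ B\in\Gamma\}\cap[1-\delta,+\infty)$$
satisfies the ACC.
\end{thm}

As in \cite{HLL22}, the theorem combines a local statement above $1$ with a gap below $1$.

\begin{thm}\label{thm: local}
Let $\Gamma\subset[0,1]$ be a DCC set. The numbers $\mld(X\ni x,B)\geq 1$, where $X$ is a terminal threefold and $B\in\Gamma$, satisfy the ACC.
\end{thm}

\begin{thm}\label{thm: gap}
Let $\Gamma\subset[0,1]$ be a DCC set. There is $\delta>0$ such that no threefold pair $(X,B)$ with $B\in\Gamma$ has $1-\delta\leq\mld(X,B)<1$.
\end{thm}

Both rely on the following form of the ACC for canonical thresholds. It is due to Han--Liu--Luo and, independently, J.-J.~Chen \cite{Che22}, after earlier cases in \cite{Ste11,Che19}.

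\begin{thm}\label{thm: ct}
Let $\Gamma\subset[0,1]$ be a DCC set. Consider the numbers $s>0$ such that $\mld(X\ni x,B+sD)=1$ for some closed point $x$ of a $\Qq$-factorial terminal threefold $X$ and some $B,D\in\Gamma$ with $x\in\Supp D$. These numbers satisfy the ACC.
\end{thm}

\noindent\textbf{Earlier work}. The proof in \cite{HLL22} is, to our knowledge, the only previous proof of Theorem \ref{thm: main}. It works case by case through the explicit classification of threefold divisorial contractions (see \cite{Kaw01,Kaw03,Kaw05}), and it determines the accumulation points of canonical thresholds. It also uses boundedness of complements and uniform rational polytopes \cite{Bir19,HLS19}, the ACC for lc thresholds, Nakamura's discreteness theorem \cite{Nak16}, Kawakita's index theorem \cite{Kaw15}, and the case $B=0$ of Theorem \ref{thm: gap}, which is due to Jiang \cite{Jia21}. More recent work treats smooth threefolds, a fixed threefold, and bounded families of threefolds \cite{Kaw23,Kaw24,CL26}. Those results do not contain Theorem \ref{thm: main}, because terminal singularities do not form a bounded family.

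None of these results is assumed here. Besides the minimal model program and vanishing, we need only the classical facts on terminal threefold singularities recalled in Section \ref{sec: prelim}. Our $\delta$ is not effective; for $B=0$ the optimal gap is $\frac1{13}$ \cite{LX21}.

Several ideas are borrowed. The use of Riemann--Roch on a divisorial contraction is Kawakita's. Proposition \ref{prop: large discrepancy} is the numerical first step of his classification \cite{Kaw01,Kaw03,Kaw05}, reproved for completeness, and Proposition \ref{prop: index} adapts the method of \cite{Kaw15} to negative discrepancies. The test by weighted blow-ups in Lemma \ref{lem: large index} comes from \cite[\S\S3.1, 6.1]{HLL22}; for quotient points compare \cite{Km96}. The idea of computing an mld from the canonical threshold of a hyperplane section is also in \cite[\S3.1]{HLL22}. Lemma \ref{lem: extraction} refines a construction in \cite{Cor95}, and the first step in the proof of Theorem \ref{thm: gap} follows \cite[\S3]{Jia21}. The new steps are the congruence argument for Theorem \ref{thm: ct}, the descent in Section \ref{sec: above}, and the derivation of the gap from Riemann--Roch in Section \ref{sec: index}.

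\medskip

\noindent\textbf{Sketch of the proof of Theorem \ref{thm: main}}. Let $Y\to X$ extract one divisor $F$ over a point $x$, with $Y$ terminal, and let $\alpha$ be the discrepancy of $F$. If $\alpha>4$, Riemann--Roch shows that $\mult_F\fm_x=1$ and that $r_1/\alpha+r_2/\alpha$ is an integer, where $r_1,r_2$ are indices of points of $Y$. Along a suitable subsequence of such extractions, one of the two ratios is therefore non-decreasing. A congruence at the corresponding point proves Theorem \ref{thm: ct}.

For Theorem \ref{thm: local}, we show that in a counterexample $\mld-1$ is asymptotic to the canonical threshold of $\fm_x$, which contradicts Theorem \ref{thm: ct}. The main point is a descent which lowers $\alpha$ by a bounded amount while keeping $\mult_F\fm_x=1$.

For Theorem \ref{thm: gap}, the remaining difficulty is that $\alpha\leq0$ might be close to $0$ at a point of large index. Riemann--Roch then gives an identity between sums of integer parts, and Dirichlet's approximation theorem rules it out.

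\section{Preliminaries}\label{sec: prelim}

\subsection{Pairs and discrepancies}

Our terminology is that of \cite{KM98}. A pair $(X,B)$ has $B\geq0$ and $K_X+B$ $\Rr$-Cartier. We write $a(E,X,B)$ for the log discrepancy of $E$. When $K_X$ is $\Qq$-Cartier we put $k(E,X):=a(E,X,0)-1$, so that
$$a(E,X,B)=1+k(E,X)-\mult_EB.$$
For a possibly non-closed point $x$, a divisor is \emph{over $x$} if its center is $\overline{\{x\}}$, and $\mld(X\ni x,B)$ is the infimum of $a(E,X,B)$ over such divisors. Non-negative mlds are attained. If $\mld(X\ni x,B)=1$, a divisor over $x$ of log discrepancy $1$ is a \emph{canonical place} of $(X\ni x,B)$. The \emph{index} of a point is the Cartier index of the canonical divisor there. A subscript, as in $B_Y$, denotes strict transform. If $\Gamma\subset[0,1]$ is a DCC set, so is the set $\Gamma^+$ of finite sums of its elements.

We use the MMP for klt threefolds and the following extraction theorem \cite[Corollary 1.4.3]{BCHM10}. Let $(X,B)$ be lc, and suppose that $X$ carries a klt boundary. Take finitely many exceptional divisors with $a(E,X,B)\leq1$, such that the centers of those with $a(E,X,B)=1$ contain no lc center. Then some projective birational morphism from a $\Qq$-factorial variety extracts exactly these divisors. In particular, plt pairs have small $\Qq$-factorializations.

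\subsection{Terminal threefold singularities}

A terminal threefold $X$ has isolated singularities. If $x$ is the generic point of a curve in $X$, then $\mult_EB\leq k(E,X)\mult_xB$ for all $E$ over $x$, by \cite[Theorem 4.5]{KM98}. The blow-up of the curve has log discrepancy $2-\mult_xB$. Hence, for such $x$,
\begin{equation}\label{eq: curve}
\mld(X\ni x,B)\leq2-\mult_xB,\quad\text{with equality if }\mult_xB\leq1.
\end{equation}

\begin{thm}\label{thm: terminal}
Let $x$ be a closed point of index $n$ on a terminal threefold $X$.
\begin{enumerate}
\item \cite[Lemma 5.1, Corollary 5.2]{Km88} Near $x$, every $\Qq$-Cartier Weil divisor $D$ is linearly equivalent to a multiple of $K_X$. In particular, $nD$ is Cartier at $x$.
\item \cite{Km92,Mar96} Some divisor $E$ over $x$ has $k(E,X)=\frac1n$ if $x$ is singular, and $k(E,X)=2$ if $x$ is smooth.
\item \cite[(6.4)(B)]{Rei87} Analytically near $x$, there is a Du Val member $S\in|-K_X|$ through $x$.
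\item \cite{Mor85}, \cite[(6.1)]{Rei87} If $n\geq5$, the analytic germ of $X$ at $x$ is
$$(x_1x_2=g(x_3^n,x_4))\subset\Cc^4/\tfrac1n(c,-c,1,0),\qquad \gcd(c,n)=1,\quad g\neq0,\quad g(0,0)=0.$$
\end{enumerate}
\end{thm}

In (3), the pair $(X,S)$ is plt by inversion of adjunction. It is then canonical, as $K_X+S$ is Cartier. Since $nS$ is Cartier,
\begin{equation}\label{eq: elephant}
\mult_E\fm_x\leq n\,k(E,X)\quad\text{for all $E$ over $x$}.
\end{equation}
By (1) and (2), if $D_j$ are $\Qq$-Cartier prime divisors through $x$ and $b_j>0$, then
\begin{equation}\label{eq: sum}
\mld(X\ni x,\textstyle\sum b_jD_j)\geq1\quad\text{implies}\quad\textstyle\sum b_j\leq2.
\end{equation}

\subsection{The singular Riemann--Roch formula}

For a Weil divisor $D$ on a projective $\Qq$-factorial klt threefold, write $\chi(D):=\chi(\Oo(D))$. The sheaf $\Oo(D)$ is Cohen--Macaulay, so Serre duality gives $\chi(D)=-\chi(K-D)$ \cite[Corollary 5.25, Theorem 5.71]{KM98}.

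Let $Y$ be a projective $\Qq$-factorial terminal threefold. Reid \cite[(6.4), Theorem 10.2]{Rei87} attaches to each point $P\in Y$ of index $n>1$ finitely many \emph{basket points} $Q$. Each comes with a divisor $r_Q$ of $n$ and a unit $b_Q\in\Zz/r_Q$. At least one of them has $r_Q=n$, and all do if $n\neq4$. Let $T_Q$ be the even function on $\Zz/r_Q$ given by
$$T_Q(m):=\frac{m(r_Q-m)}{2r_Q}\qquad(0\leq m\leq r_Q).$$
If $D\sim i_QK_Y$ near the point to which $Q$ is attached, with $i_Q\geq0$, then Reid's formula reads
$$\chi(D)=\chi(\Oo_Y)+\frac{D(D-K_Y)(2D-K_Y)+D\cdot c_2(Y)}{12}+\sum_Q\Bigl(-i_Q\frac{r_Q^2-1}{12r_Q}+\sum_{j=0}^{i_Q-1}T_Q(jb_Q)\Bigr).$$
Put $u_Q(D):=i_Qb_Q\in\Zz/r_Q$. This is additive in $D$, and $D$ is Cartier if and only if all $u_Q(D)$ vanish. Subtracting the formula for $D$ from the formula for $K_Y+D$ gives
\begin{equation}\label{eq: RR}
\Psi(D):=\chi(K_Y+D)-\chi(D)+2\chi(\Oo_Y)=\tfrac12K_Y\cdot D^2+\sum_QT_Q(u_Q(D)),
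\end{equation}
where the constant term is checked at $D=0$. By duality, $\Psi(D)=2\chi(\Oo_Y)-\chi(D)-\chi(-D)$.

\subsection{Terminal extractions}

\begin{defn}
Let $x$ be a closed point of a $\Qq$-factorial klt threefold $X$. A \emph{terminal extraction} of a divisor $F$ over $x$ is a projective birational morphism $f\colon Y\to X$ with exceptional locus $F$, such that $Y$ is $\Qq$-factorial and terminal and $-F$ is $f$-ample. Its \emph{discrepancy} is $\alpha:=k(F,X)$, so that $K_Y=f^*K_X+\alpha F$.
\end{defn}

We shrink $X$ around $x$ freely. When computing Euler characteristics, we compactify and resolve away from $x$, so that $X$ and $Y$ are projective. Kawamata--Viehweg vanishing \cite[Theorem 1-2-5]{KMM87} then gives, for a Weil divisor $D$ on $Y$,
\begin{equation}\label{eq: KV}
\chi(D)=\chi(f_*\Oo_Y(D))\quad\text{if $D-K_Y$ is $f$-nef}.
\end{equation}

\begin{lem}\label{lem: extraction}
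Let $x$ be a closed point of a $\Qq$-factorial terminal threefold $X$. Suppose that $\mld(X\ni x,\Delta)=1$, and let $G$ be a canonical place. Then there is a canonical place $F$ which has a terminal extraction and satisfies
$$\frac{\mult_FD}{k(F,X)}=\frac{\mult_GD}{k(G,X)}\quad\text{for every component $D$ of $\Delta$}.$$
\end{lem}

\begin{proof}
Let $Y_0\to X$ be a $\Qq$-factorial model extracting only $G$. It is an isomorphism away from $x$, since $X$ is $\Qq$-factorial. For $E$ over $x$ we have $a(E,Y_0,0)=a(E,X,\Delta)+\mult_E\Delta_{Y_0}$. Thus $Y_0$ is canonical, and each exceptional divisor $E$ with $k(E,Y_0)=0$ is a canonical place with $\mult_E\Delta_{Y_0}=0$. For such $E$,
$$k(E,X)=k(G,X)\mult_EG,\qquad\mult_ED=\mult_GD\cdot\mult_EG.$$
Let $Y_1\to Y_0$ be a $\Qq$-factorial model extracting all these $E$. Then $Y_1$ is terminal, and every exceptional divisor of $Y_1\to X$ has the required ratios. A $K_{Y_1}$-MMP over $X$ ends with $X$, because $X$ is $\Qq$-factorial and terminal. Its last step is the extraction we want.
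\end{proof}

\section{ACC for canonical thresholds}

\subsection{Extractions with large discrepancy}

\begin{prop}[Kawakita]\label{prop: large discrepancy}
Let $f\colon Y\to X$ be a terminal extraction of $F$ over $x$ with discrepancy $\alpha>4$. Then:
\begin{enumerate}
\item $\mult_F\fm_x=1$.
\item There are positive integers $r_1,r_2$ with $(r_1+r_2)/\alpha\in\Zz$ such that, if $r_i\geq5$, both $K_Y$ and $F$ have Cartier index $r_i$ at some point of $F$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $h:=\dim\fm_x/f_*\Oo_Y(-2F)$. By \eqref{eq: KV} for $jF$ with $|j|\leq2$, we have $\Psi(F)=1$ and $\Psi(2F)=1+h$. Write $u_Q(F)=\pm v_Q$ with $0\leq v_Q\leq r_Q/2$, and let $J$ be the list of those $(r_Q,v_Q)$ with $v_Q>0$. Since $4T_Q(v_Q)-T_Q(2v_Q)=v_Q$, formula \eqref{eq: RR} gives
$$\sum_Jv=4\Psi(F)-\Psi(2F)=3-h,\qquad \alpha F^3=2-\sum_Jv+\sum_J\frac{v^2}{r}.$$
Let $R:=\prod_Jr$. Then $RF$ is Cartier, so it is linearly equivalent to a difference of surfaces avoiding the singular points of $Y$. Hence $RF^3$ is a positive integer, and $R\alpha F^3\geq\alpha>4$. This excludes the following lists:
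$$\begin{array}{c|c}
J&R\alpha F^3\\ \hline
(r,2)&4\\
(r,3),\quad r\geq6&9-r\\
(r,2),(r',1),\quad r\geq4&4-(r-4)(r'-1)\\
(2,1),(2,1),(r,1)&4\\
(2,1),(3,1),(r,1),\quad 3\leq r\leq5&6-r
\end{array}$$
Any other list with three entries would give $\alpha F^3\leq0$. So $J$ has at most two entries, all of the form $(r_i,1)$. In particular $h>0$, which is (1). Put $r_i=1$ for a missing entry. Then $\alpha F^3=\frac1{r_1}+\frac1{r_2}$, so $(r_1+r_2)/\alpha=RF^3\in\Zz$. An entry $(r_i,1)$ with $r_i\geq5$ is attached to a point as in (2).
\end{proof}

\subsection{Points of large index}

At a point of large index, every component of a canonical boundary behaves like a small multiple of $-K$. For use in Section \ref{sec: proofs}, we allow one non-canonical divisor in the hypothesis.

\begin{lem}\label{lem: large index}
Let $\gamma\in(0,1]$, and let $P$ be a point of index $r>15/\gamma$ on a $\Qq$-factorial terminal threefold $V$. Let $\Delta=\sum b_jD_j$, where $b_j\geq\gamma$ and the $D_j$ are effective Weil divisors. Suppose that at most one divisor $E$ over $P$ has $a(E,V,\Delta)<1$. Then there are integers $l_j\geq0$ such that:
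\begin{enumerate}
\item $\sum b_jl_j\leq1$.
\item $D_j+l_jK_V$ is Cartier at $P$.
\item $\mult_ED_j\leq l_j\,k(E,V)$ for every $E$ over $P$.
\item Some $E_1$ over $P$ has $k(E_1,V)=1/r$ and $\mult_{E_1}D_j=l_j/r$ for all $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Use the coordinates of Theorem \ref{thm: terminal}(4), and let $h_j$ be a semi-invariant equation of $D_j$. The canonical sheaf of the index one cover is generated by $\omega=dx_1\wedge dx_3\wedge dx_4/x_1$, which has the same character as $x_3$. For $m=1,2,3$, choose positive weights with
$$\wt x_3=\tfrac mr,\qquad\wt x_4=1,\qquad\wt x_1\equiv\tfrac{mc}r\ \ (\mathrm{mod}\ \Zz),\qquad\wt x_1+\wt x_2=\wt g.$$
The lowest weight part of the equation is $x_1x_2-g_0(x_3^r,x_4)$ with $g_0\neq0$, and is irreducible. So the weighted blow-up extracts a prime divisor $E_m$, whose valuation is monomial in $x_1,x_3,x_4$ with the given weights (cf.\ \cite[(4.8)]{Rei87}). The form of $\omega$ shows that $k(E_m,V)=m/r$. Since $\mult_{E_m}D_j\geq\wt h_j$,
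\begin{equation}\label{eq: test}
a(E_m,V,\Delta)\geq1\quad\text{implies}\quad\textstyle\sum b_j\wt h_j\leq\frac mr\ \text{ and }\ \wt h_j<\frac15\text{ for all }j.
\end{equation}

\medskip
\noindent\textbf{Step 1}. We find coordinates in which each $h_j$ contains a monomial $x_3^{l_j}$, with $\sum b_jl_j\leq1$.

Suppose that $g$ does not contain the monomial $x_4$. For $m=2,3$ we have $\wt g\geq2$, so we may choose $\wt x_1,\wt x_2\geq\frac12$. By hypothesis, \eqref{eq: test} applies to one of $E_2,E_3$. For that weight, the lowest monomial of $h_j$ is a power $x_3^{l_j}$, and $\sum b_jl_j\leq1$.

If $g$ contains $x_4$, we eliminate $x_4$. Then $V=\Cc^3/\frac1r(c,-c,1)$, we may take $g=x_4$, and the $h_j$ are series in $x_1,x_2,x_3$. We may assume that $0<\theta:=c/r\leq\frac12$.

We claim that $a(E_1,V,\Delta)\geq1$. Otherwise \eqref{eq: test} applies to both $E_2$ and $E_3$. If $\theta\leq\frac25$, take $m=2$, with weights $(2\theta,1-2\theta,\frac2r)$. If $\theta>\frac25$, take $m=3$, with weights $(3\theta-1,2-3\theta,\frac3r)$. In both cases, every coordinate of $E_m$-weight less than $\frac15$ has $E_m$-weight equal to $m$ times its $E_1$-weight. Hence $\mult_{E_1}\Delta\leq\frac1m\mult_{E_m}\Delta\leq\frac1r$, a contradiction.

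By the claim, the integers $l_j:=r\mult_{E_1}D_j$ satisfy (1). After the substitution $x_1\mapsto x_1+\lambda x_3^c$, $x_2\mapsto x_2+\mu x_3^{r-c}$ with general $\lambda,\mu\in\Cc$, each $h_j$ contains $x_3^{l_j}$. We put $x_4=x_1x_2$ in the new coordinates.

\medskip
\noindent\textbf{Step 2}. We prove (2)--(4). The functions $h_j$ and $x_3^{l_j}$ have the same character, which gives (2).

For (3), we may assume that $l:=l_j>0$. By (1) we have $l\leq1/\gamma$, so $2l+2<r$. By semi-invariance, $x_3^l$ is the lowest pure power of $x_3$ in $h_j$. Give $x_1,\dots,x_4$ the weights $(l+1,l+1,1,2l+3)$. The lowest weight part of $(x_1x_2-g)^lx_4^lh_j$ is then a constant multiple of $(x_1x_2x_3x_4)^l$. The lc threshold of a function is at least that of its lowest weight part, by semicontinuity \cite[\S8]{Kol97}. Therefore
$$\bigl(\Cc^4,\ (x_1x_2=g)+(x_4=0)+\tfrac1l(h_j=0)\bigr)$$
is lc at the origin. By adjunction and \cite[Proposition 5.20]{KM98}, $(V,(x_4=0)+\frac1lD_j)$ is lc at $P$. Now $x_4$ is a function on $V$, so $\mult_Ex_4\geq1$ for every $E$ over $P$. This proves (3).

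Finally, $\mult_{E_1}D_j\equiv l_j/r$ modulo $\Zz$, because $h_j/x_3^{l_j}$ is invariant. By (3), $0\leq\mult_{E_1}D_j\leq l_j/r<1$. This proves (4).
\end{proof}

\subsection{Proof of Theorem \ref{thm: ct}}

\begin{proof}[Proof of Theorem \ref{thm: ct}]
Suppose that $\mld(X_i\ni x_i,B_i+s_iD_i)=1$ with $s_i$ strictly increasing. Near $x_i$, write $\Delta_i:=B_i+s_iD_i=\sum_{j=1}^pb_{ij}D_{ij}$, listing the components of $B_i$ and those of $D_i$ separately. All $b_{ij}$ are at least some fixed $\gamma\in(0,1]$. By \eqref{eq: sum} and the DCC, we may pass to a subsequence on which $p$ is constant and the vectors $\mathbf b_i=(b_{ij})_j$ are distinct and non-decreasing in each entry.

By Lemma \ref{lem: extraction}, some canonical place $F_i$ has a terminal extraction $Y_i\to X_i$. Let $\alpha_i$ be its discrepancy, and put
$$\boldsymbol\rho_i=(\rho_{ij})_j:=\bigl(\mult_{F_i}D_{ij}/\alpha_i\bigr)_j.$$
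Then $\mathbf b_i\cdot\boldsymbol\rho_i=1$ and $0<\rho_{ij}\leq1/\gamma$. Consequently
\begin{equation}\label{eq: strict}
\mathbf b_i\cdot\boldsymbol\rho_{i'}<1\quad\text{whenever }i<i'.
\end{equation}
In particular, the $\boldsymbol\rho_i$ are distinct.

If the index of $x_i$ exceeds $15/\gamma$, then Lemma \ref{lem: large index}(1),(3) at $x_i$ force $\boldsymbol\rho_i$ to equal the integral vector $(l_j)_j$. This can happen only finitely often. So we may assume that all $x_i$ have the same index $n$. The numbers $n\alpha_i$ and $n\alpha_i\rho_{ij}$ are integers and the $\boldsymbol\rho_i$ are distinct, so $\alpha_i\to+\infty$.

Let $r_{i,1},r_{i,2}$ be given by Proposition \ref{prop: large discrepancy}. The sum of $r_{i,1}/\alpha_i$ and $r_{i,2}/\alpha_i$ is a positive integer, so there is no subsequence on which both ratios strictly decrease. After passing to a subsequence, we can thus choose $r_i\in\{r_{i,1},r_{i,2}\}$ so that $\xi_i:=r_i/\alpha_i$ is non-decreasing. Then $r_i\to+\infty$, and we may assume that $r_i>15/\gamma$.

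Let $P_i\in F_i$ be a point at which $K_{Y_i}$ and $F_i$ have Cartier index $r_i$. The strict transform of $\Delta_i$ is its crepant pullback, so Lemma \ref{lem: large index} applies to it at $P_i$. Let $\mathbf l_i=(l_{ij})_j$ be the resulting vector. The divisor $n(D_{ij}+l_{ij}K_{X_i})$ is Cartier at $x_i$, and its pullback is
$$n\bigl((D_{ij})_{Y_i}+l_{ij}K_{Y_i}\bigr)+n\alpha_i(\rho_{ij}-l_{ij})F_i.$$
The first term is Cartier at $P_i$, so $r_i$ divides $n\alpha_i(\rho_{ij}-l_{ij})$. In other words,
$$\boldsymbol\rho_i=\mathbf l_i+\xi_i\mathbf c_i\quad\text{with }\mathbf c_i\in\tfrac1n\Zz^p.$$
The vectors $\boldsymbol\rho_i$ and $\mathbf l_i$ are bounded and $\xi_i\geq\xi_1>0$. So we may assume that $\mathbf l_i=\mathbf l$ and $\mathbf c_i=\mathbf c$ are constant. From $\mathbf b_1\cdot\mathbf l\leq1=\mathbf b_1\cdot\boldsymbol\rho_1$ we get $\mathbf b_1\cdot\mathbf c\geq0$. Hence
$$\mathbf b_1\cdot\boldsymbol\rho_2=1+(\xi_2-\xi_1)\,\mathbf b_1\cdot\mathbf c\geq1,$$
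contrary to \eqref{eq: strict}.
\end{proof}

\section{ACC for minimal log discrepancies above one}\label{sec: above}

\subsection{Descent among canonical places}

\begin{lem}\label{lem: descent}
Let $\gamma\in(0,1]$, and let $x$ be a closed point of a $\Qq$-factorial terminal threefold $X$. Let $\Delta=\sum b_jD_j$, where $b_j\geq\gamma$ and the $D_j$ are effective Weil divisors. Assume that:
\begin{enumerate}
\item $\mld(X\ni x,\Delta)=1$, and the set $\mathcal C$ of canonical places is finite.
\item $D_1$ is Cartier, and $\mult_ED_1=\mult_E\fm_x$ for every $E\in\mathcal C$.
\item Some $G\in\mathcal C$ has $k(G,X)\leq4$, and some $G'\in\mathcal C$ has $\mult_{G'}\fm_x=1$.
\end{enumerate}
Then some $F\in\mathcal C$ has $\mult_F\fm_x=1$ and $k(F,X)\leq64/\gamma$.
\end{lem}

\begin{proof}
For $E\in\mathcal C$, put $\sigma(E):=k(E,X)/\mult_ED_1$. If $\sigma(G')\leq60/\gamma$, take $F=G'$. Otherwise choose $F\in\mathcal C$ with $\sigma(F)$ minimal subject to $\sigma(F)>60/\gamma$. By Lemma \ref{lem: extraction}, we may assume that $F$ has a terminal extraction $f\colon Y\to X$. Its discrepancy $\alpha$ is at least $\sigma(F)>4$. By Proposition \ref{prop: large discrepancy}, $\mult_FD_1=\mult_F\fm_x=1$, and so $\alpha=\sigma(F)$. It remains to bound $\alpha$.

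The divisor $G$ is exceptional over $Y$, and $k(G,Y)+\alpha\mult_GF=k(G,X)\leq4$. Thus $0<\mult_GF<4/\alpha<1$. It follows that the center of $G$ on $Y$ is a point $P$ at which $F$ is not Cartier. By Theorem \ref{thm: terminal}(1), its index $r$ satisfies $r>\alpha/4>15/\gamma$.

Apply Lemma \ref{lem: large index} to $(Y\ni P,\Delta_Y)$. Since
$$0<k(G,Y)=\mult_G\Delta_Y\leq\bigl(\textstyle\sum b_jl_j\bigr)k(G,Y),$$
we have $\sum b_jl_j=1$. So the divisor $E_1$ of that lemma belongs to $\mathcal C$. As $f^*D_1=(D_1)_Y+F$ is Cartier, $(D_1)_Y$ is not Cartier at $P$. Hence $1\leq l_1\leq1/\gamma$. Put $\mu:=\mult_{E_1}D_1\geq1$. Then $\mult_{E_1}F=\mu-l_1/r$, and
$$\sigma(E_1)=\frac1\mu\Bigl(\frac1r+\alpha\Bigl(\mu-\frac{l_1}r\Bigr)\Bigr)=\alpha-\frac{\alpha l_1-1}{r\mu}\in\Bigl(\alpha-\frac4\gamma,\ \alpha\Bigr).$$
The choice of $F$ gives $\sigma(E_1)\leq60/\gamma$, and therefore $\alpha\leq64/\gamma$.
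\end{proof}

\subsection{Proof of Theorem \ref{thm: local}}

\begin{proof}[Proof of Theorem \ref{thm: local}]
\textbf{Step 1}. Suppose that $\mld(X_i\ni x_i,B_i)=1+d_i$ with $0<d_1<d_2<\cdots$, and let $E_i$ compute this mld. Replace $X_i$ by a small $\Qq$-factorialization, and $x_i$ by the generic point of the center of $E_i$. By \eqref{eq: curve} and the DCC for $\Gamma^+$, we may assume that all $x_i$ are closed points. By Theorem \ref{thm: terminal}(2), $d:=\lim d_i\leq2$, and a singular $x_i$ has index at most $1/d_1$. So we may assume that all $x_i$ have the same index $n$.

The numbers $k(E_i,X_i)-d_i=\mult_{E_i}B_i$ lie in the DCC set $\frac1n\Gamma^+$. Hence $k(E_i,X_i)\in\frac1n\Zz$ takes each value only finitely often, and tends to $+\infty$. Therefore
$$t_i:=\frac{k(E_i,X_i)}{\mult_{E_i}B_i}\longrightarrow1.$$
We may assume that $1<t_i\leq1+d_1/8$. Fix $\gamma>0$ which is at most $d_1/(16n)$ and at most every positive element of $\frac1{2n}\Gamma$. Until the last paragraph of the proof we fix $i$, and write $X,x,B,E$ for $X_i,x_i,B_i,E_i$.

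\medskip
\noindent\textbf{Step 2}. We construct a path of boundaries with mld equal to $1$. Shrink $X$ so that it is affine and smooth away from $x$, and so that all components of $B=\sum b_jS_j$ contain $x$. Put $\mathfrak a_j:=\Oo_X(-nS_j)+\fm_x^q$, where $q\geq n\mult_ES_j$ for all $j$. Let $W\to X$ be a log resolution of $\fm_x\prod\mathfrak a_j$ which extracts $E$ and is an isomorphism away from $x$. Let $\Ee$ be the finite set of its exceptional prime divisors. Take the divisors $A_j,A_j'$ of two general elements of $\mathfrak a_j$ and the divisors $H_1,H_2$ of two general elements of $\fm_x$, and set
$$B':=\sum\frac{b_j}{2n}(A_j+A_j'),\qquad H:=\frac12(H_1+H_2).$$
For $G\in\Ee$ we have $\mult_GH_1=\mult_GH=\mult_G\fm_x$. We also have $0<\mult_GB'\leq\mult_GB$, with equality on the right for $G=E$. Thus
\begin{equation}\label{eq: Bprime}
k(G,X)-\mult_GB'\geq d_i\quad\text{for all }G\in\Ee,\text{ with equality for }G=E.
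\end{equation}
The function
$$s(\lambda):=\min_{G\in\Ee}\frac{k(G,X)-\lambda\mult_GB'}{\mult_G\fm_x}$$
is continuous and strictly decreasing, with $0<s(1)\leq d_i<2$ and $s(t_i)\leq0$. Let $\tau\in(1,t_i]$ be its zero. For $\lambda\in[1,\tau]$, put $\Delta_\lambda:=\lambda B'+s(\lambda)H$.

The crepant pullback of $\Delta_\lambda$ to $W$ has simple normal crossing support and coefficients less than $1$. Its largest coefficient along a member of $\Ee$ is $0$. A divisor over $x$ which is not in $\Ee$ has center of codimension at least two on $W$, contained in a member of $\Ee$, so its log discrepancy exceeds $1$. Hence $\mld(X\ni x,\Delta_\lambda)=1$, and all canonical places lie in $\Ee$.

\medskip
\noindent\textbf{Step 3}. We show that
\begin{equation}\label{eq: compare}
d_i\leq s(1)+\frac{64}\gamma(t_i-1).
\end{equation}
Let $\Lambda$ be the set of $\lambda\in[1,\tau]$ for which $(X\ni x,\Delta_\lambda)$ has a canonical place $G$ with $k(G,X)\leq4$. Let $\Lambda'$ be the set of $\lambda\in[1,\tau]$ for which it has a canonical place $G'$ with $\mult_{G'}\fm_x=1$. Both sets are closed, as $\Ee$ is finite. They cover $[1,\tau]$, by Lemma \ref{lem: extraction} and Proposition \ref{prop: large discrepancy}. If $1\in\Lambda'$, then \eqref{eq: Bprime} gives $d_i\leq s(1)$. So we may assume that $1\in\Lambda$.

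For $\lambda\in\Lambda$ and $G$ as above, we have $\mult_GB'\leq4$. Thus \eqref{eq: Bprime} and \eqref{eq: elephant} give
$$s(\lambda)\geq\frac{d_1-4(t_i-1)}{4n}\geq\frac{d_1}{8n}\geq2\gamma.$$
In particular $\tau\notin\Lambda$, so $\tau\in\Lambda'$. As $[1,\tau]$ is connected, there is some $\lambda\in\Lambda\cap\Lambda'$. All coefficients of this $\Delta_\lambda$ are at least $\gamma$. Lemma \ref{lem: descent}, with $D_1=H_1$, yields a canonical place $F$ with $\mult_F\fm_x=1$ and $\mult_FB'\leq k(F,X)\leq64/\gamma$. Then
$$d_i\leq k(F,X)-\mult_FB'=s(\lambda)+(\lambda-1)\mult_FB',$$
which implies \eqref{eq: compare}.

Now let $i$ vary, and write $s_i$ for $s(1)$. We have $s_i\leq d_i<d$, and $s_i\to d$ by \eqref{eq: compare}. So $(s_i)$ has a strictly increasing subsequence. This contradicts Theorem \ref{thm: ct} for the DCC set $\frac1{2n}\Gamma\cup\{\frac12\}$.
\end{proof}

\section{Boundedness of indices}\label{sec: index}

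This section treats terminal extractions with non-positive discrepancy.

\subsection{Sums of integer parts}

For positive integers $r,b,v$ with $b+v\leq r$, put
$$e_{r,b,v}(m):=\sum_{i=0}^{v-1}\Bigl\lfloor\frac{mb+i}r\Bigr\rfloor\qquad(m\in\Zz_{\geq0}).$$
This function is non-decreasing and vanishes at $0$ and $1$. The summands are non-decreasing in $i$, and their sum over $0\leq i<r$ is $mb$. Hence
\begin{equation}\label{eq: slope}
v\Bigl(\frac{mb}r-1\Bigr)\leq e_{r,b,v}(m)\leq\frac{vmb}r.
\end{equation}

\begin{lem}\label{lem: arithmetic}
There is an integer $N\geq3$ with the following property. If $c\leq2$ is an integer, then no finite sum of functions $e_{r,b,v}$ equals $1+c(m-1)$ for all $2\leq m\leq N$.
\end{lem}

\begin{proof}
\textbf{Step 1}. Let $e\colon\Zz_{\geq0}\to\Zz$ be the pointwise limit of a sequence of functions $e_{r,b,v}$. We find real numbers $s\geq0$ and $\beta$ such that:
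\begin{enumerate}
\item[(a)] $e(m)\leq sm$ for all $m$, and $e(m)/m\to s$.
\item[(b)] Given $\eta>0$, we have $e(q+1)\leq sq+\eta$ for every positive integer $q$ such that $q\beta$ is sufficiently close to an integer.
\end{enumerate}
We may assume that $e\neq0$, that $b/r$ converges to some $\beta\in[0,1]$, and that each of $r$ and $v$ is constant or tends to infinity.

Suppose that $v\to+\infty$. For fixed $m$ we eventually have $mb<r$, as otherwise $e_{r,b,v}(m)\geq v$. Then $e_{r,b,v}(m)=\max\{0,mb-(r-v)\}$. Taking two consecutive values of $m$ with $e(m)>0$, we see that $b$ and $r-v$ are eventually constant. Since $r-v\geq b$, both (a) and (b) hold with $s=b$.

Suppose that $v$ is constant, and put $s=v\beta$. Then (a) follows from \eqref{eq: slope}. Each summand of $e_{r,b,v}(q+1)$ is at most $q$, which gives (b) if $\beta=1$. If $\beta<1$, then eventually $(b+v-1)/r\leq\theta$ for a fixed $\theta<1$. If $p\in\Zz$ and $|q\beta-p|<1-\theta$, each summand is eventually at most $p$. So $e(q+1)\leq vp\leq sq+v|q\beta-p|$, which gives (b).

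\medskip
\noindent\textbf{Step 2}. Suppose that such a sum exists for every $N\geq3$. Taking $m=3$ shows that $c\geq0$, so we may assume that $c$ does not depend on $N$. Order the terms of each sum by the first $m$ at which they are positive, and continue the list with zero functions. For $2\leq m\leq N$, only the first $2m$ terms can be non-zero at $m$, and their values are at most $2m$. A diagonal argument gives pointwise limits $e_1,e_2,\dots$ with
$$\sum_je_j(m)=1+c(m-1)\quad\text{for all }m\geq2.$$
Let $s_j,\beta_j$ be given by Step 1. By (a), $\sum_js_j\leq c$. Choose $J$ with $\sum_{j>J}s_j<\frac12$. By (b) and Dirichlet's theorem on simultaneous approximation, there is $q\geq1$ with $\sum_{j\leq J}(e_j(q+1)-s_jq)<\frac12$. Using (a) for $j>J$, we obtain the contradiction
\[1+cq=\sum_je_j(q+1)<q\sum_js_j+\frac12+\frac12\leq cq+1.\qedhere\]
\end{proof}

\subsection{Extractions with discrepancy close to zero}

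From now on, $N$ is the integer of Lemma \ref{lem: arithmetic}.

\begin{prop}\label{prop: index}
Let $f\colon Y\to X$ be a terminal extraction of $F$ over $x$, with discrepancy $-\frac1{N+1}<\alpha\leq0$. Then $x$ has index at most $N$, and consequently $\alpha=0$.
\end{prop}

\begin{proof}
Suppose that the index exceeds $N$. Write $K=K_Y$ and $h(m):=\chi(-mK)-\chi(-mK-F)$. We claim that
\begin{equation}\label{eq: h}
h(-1)\geq0,\qquad h(0)=1,\qquad h(m)=0\quad(1\leq m\leq N).
\end{equation}
The bounds on $\alpha$ show that \eqref{eq: KV} applies to $jK$ for $j\geq1$, and to $-mK-F$ for $m\leq N$. Hence $h(-1)$ is the length of $f_*\Oo_Y(K)/f_*\Oo_Y(K-F)$, and is non-negative.

Let $0\leq m\leq N$. Consider a local section of $\Oo_X((m+1)K_X)$ with divisor $D\geq0$. As a rational section of $\Oo_Y((m+1)K)$, it has order $\mult_FD+(m+1)\alpha$ along $F$. This is an integer greater than $-1$, so $f_*\Oo_Y((m+1)K)=\Oo_X((m+1)K_X)$. Duality on $Y$ and on $X$ now gives
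$$\chi(-mK)=-\chi((m+1)K)=-\chi((m+1)K_X)=\chi(-mK_X).$$
If $1\leq m\leq N$, the divisor $D$ of any local section of $\Oo_X(-mK_X)$ at $x$ passes through $x$, because $mK_X$ is not Cartier there. The integer $\mult_FD-m\alpha$ is then positive, so $f_*\Oo_Y(-mK-F)=\Oo_X(-mK_X)$. For $m=0$ this direct image is $\fm_x$. This proves \eqref{eq: h}.

For each basket point $Q$ with $u_Q(F)\neq0$, represent $u_Q(K)$ and $u_Q(F)$ by integers $0<b_Q,v_Q<r_Q$. As $T_Q$ is even, we may replace $u_Q$ by $-u_Q$ if necessary and assume that $b_Q+v_Q\leq r_Q$. By \eqref{eq: RR}, with the sum taken over these $Q$,
\begin{align*}
h(m-1)-h(m)&=\Psi(-mK)-\Psi(-mK-F)\\
&=-mK^2\cdot F-\tfrac12K\cdot F^2+\sum_Q\bigl(T_Q(mb_Q)-T_Q(mb_Q+v_Q)\bigr).
\end{align*}
For every integer $j$ we have
$$T_Q(j)-T_Q(j+1)=\frac{2j+1-r_Q}{2r_Q}-\Bigl\lfloor\frac j{r_Q}\Bigr\rfloor.$$
It follows that
$$h(m-1)-h(m)+\sum_Qe_{r_Q,b_Q,v_Q}(m)$$
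is an affine function of $m\geq0$. Its values at $0$ and $1$ are $h(-1)-1$ and $1$. So it equals $1+c(m-1)$, where $c=2-h(-1)\leq2$. For $2\leq m\leq N$ the terms involving $h$ vanish, and this contradicts Lemma \ref{lem: arithmetic}.

Thus the index $n$ of $x$ is at most $N$. Since $n\alpha\in\Zz$, we get $\alpha=0$.
\end{proof}

\section{Proofs of the gap theorem and the main theorem}\label{sec: proofs}

\begin{proof}[Proof of Theorem \ref{thm: gap}]
Let $B\in\Gamma$ and $0<\mld(X,B)<1$. We must bound $1-\mld(X,B)$ from below in terms of $\Gamma$.

\medskip
\noindent\textbf{Step 1}. We reduce to the case where only one exceptional divisor has log discrepancy at most $1$. The pair is plt, so we may assume that $X$ is $\Qq$-factorial. Replace each coefficient $1$ by $1-\frac1q$, with $q$ so large that the mld stays below $1$. This does not decrease the mld. So, after adding the DCC set $\{1-\frac1q\mid q\in\Zz_{>0}\}$ to $\Gamma$, we may assume that $(X,B)$ is klt. Let $\gamma$ be the least positive element of $\Gamma$.

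Only finitely many exceptional divisors have log discrepancy at most $1$ \cite[Proposition 2.36]{KM98}. Let $W\to X$ be a $\Qq$-factorial model extracting exactly these. The pullback of $K_X+B$ is $K_W+B_W+A$, with $A\neq0$ effective and exceptional. For small $\epsilon>0$, run a $(K_W+B_W+(1+\epsilon)A)$-MMP over $X$. It is an $A$-MMP and is crepant for $(W,B_W+A)$. By the negativity lemma, it contracts $A$.

Let $f\colon Y\to X'$ be its first divisorial contraction, with exceptional divisor $E$. Any divisor $G$ exceptional over $Y$ is exceptional over $W$, so both $a(G,Y,0)$ and $a(G,X',B_{X'})$ are at least $a(G,X,B)>1$. In particular, $Y$ is terminal. As $K_Y+B_Y\equiv_{X'}-A_Y$ is $f$-ample, we have $a(E,X,B)\leq a(E,X',B_{X'})<1$.

Replace $(X,B)$ by $(X',B_{X'})$. Now $a:=a(E,X,B)=\mld(X,B)<1$, and all other exceptional divisors have log discrepancy greater than $1$. Let $x$ be the generic point of $f(E)$, and let $\alpha:=k(E,X)$.

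\medskip
\noindent\textbf{Step 2}. Suppose that $\alpha>0$, so that $X$ is terminal. If $f(E)$ is a curve, \eqref{eq: curve} gives $1-a\geq\mult_xB-1>0$, and we conclude by the DCC for $\Gamma^+$.

Let $x$ be a closed point. Its index is at most $15/\gamma$, as otherwise Lemma \ref{lem: large index}(1),(3) would give $a\geq1$. Hence $\alpha\geq\gamma/15$. For $t:=\alpha/\mult_EB<1$ we have $\mld(X\ni x,tB)=1$. By Theorem \ref{thm: ct}, $t\leq t_0$ for some $t_0<1$ depending only on $\Gamma$. Therefore
$$1-a=\alpha\Bigl(\frac1t-1\Bigr)\geq\frac\gamma{15}(1-t_0).$$

\medskip
\noindent\textbf{Step 3}. Suppose that $\alpha\leq0$. We may assume that $1-a<\frac1{N+1}$, so $\alpha>-\frac1{N+1}\geq-\frac14$. Let $S$ be the minimal resolution of the normalization of $E$. By adjunction, $K_Y+E$ pulls back to $K_S+\Theta$ with $\Theta\geq0$. Note that $-(K_Y+E)\equiv_X-(1+\alpha)E$ is $f$-ample.

If $f(E)$ is a point, then $-K_S$ is big, so $S$ is $\Pp^2$ or has a $\Pp^1$-fibration; take a general line or fiber. If $f(E)$ is a curve, take a component of a general fiber of $S\to f(E)$. In either case the chosen curve moves and has anticanonical degree at most $3$ on $S$. So its image $C\subset E$ is not contained in $\Supp B_Y$, and
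\begin{equation}\label{eq: length}
0<(1+\alpha)(-E\cdot C)=-(K_Y+E)\cdot C\leq3.
\end{equation}

We claim that $\alpha=0$ and that, for some $n\leq N$, $nD$ is Cartier along $C$ for every Weil divisor $D$ on $Y$. If $f(E)$ is a point, this follows from Proposition \ref{prop: index} and Theorem \ref{thm: terminal}(1). If $f(E)$ is a curve, then $C$ avoids the singular points of $Y$, and we take $n=1$. The integer $K_Y\cdot C=\alpha E\cdot C$ lies in $[0,1)$ by \eqref{eq: length}, so again $\alpha=0$.

By the claim, $B_Y\cdot C=(K_Y+B_Y)\cdot C=(1-a)(-E\cdot C)$. This number is positive, and hence at least $\gamma/N$. By \eqref{eq: length}, $1-a\geq\gamma/(3N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Take $\delta$ as in Theorem \ref{thm: gap}. A strictly increasing sequence in the given set then has all terms after the first greater than $1$. If $\mld(X,B)>1$, a small $\Qq$-factorialization of $X$ is terminal. On it, $\mld(X,B)$ is the mld at the generic point of the center of a divisor computing it. The sequence therefore contradicts Theorem \ref{thm: local}.
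\end{proof}

\end{document}
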